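\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}

\newcommand{\G}{\mathcal G}

\begin{document}

\title{Switching to perfect, chordal and $K_4$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Seidel switch; switching class; perfect graph; chordal graph; forbidden induced subgraph; NP-completeness}

\begin{abstract}
A Seidel switch complements the adjacencies between a set of vertices of a graph and the remaining vertices. We determine the complexity of deciding whether a graph can be switched into each of four classical hereditary classes. The problem is NP-complete for perfect graphs and for $K_4$-free graphs, and it is solvable in polynomial time for chordal graphs and for diamond-free graphs. This gives the complexity of switching to $H$-free graphs for every $H$ on at most four vertices, apart from the $4$-cycle and its complement. For the $4$-cycle we give a polynomial algorithm which finds a solution whenever there is one of independence number at least seven.
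\end{abstract}

\maketitle

\section{Searching a switching class}

To \emph{switch} a graph at a set $X$ of vertices is to complement the adjacency of every pair with exactly one end in $X$. The operation goes back to van Lint and Seidel \cite{LS}. The $2^{n-1}$ graphs that arise in this way from a graph on $n$ vertices form its \emph{switching class}. Every class $\G$ of graphs thus gives rise to a decision problem, \emph{switching to $\G$}: does the switching class of a given graph meet $\G$?

Problems of this form were studied by Kratochv\'{\i}l, Ne\v{s}et\v{r}il and Z\'{y}ka \cite{KNZ} and by Ehrenfeucht, Hage, Harju and Rozenberg \cite{EHHR}. Their complexity cannot be read off from that of recognizing $\G$. For example, switching to bipartite graphs is polynomial \cite{HHW}, while switching to regular graphs is NP-complete \cite{Kra}. For classes defined by one forbidden induced subgraph the following is known.

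\begin{theorem}[from \cite{KNZ,Hay,HHW,Her,JK,ACPS}]\label{known}
Switching to $H$-free graphs is solvable in polynomial time if $H$ has at most three vertices, or if $H$ or its complement is the path $P_4$, the claw or the paw.
\end{theorem}

In the other direction, Jel\'{\i}nkov\'a and Kratochv\'{\i}l \cite{JK} found infinitely many graphs $H$ for which the problem is NP-complete, and Antony, Cao, Pal and Sandeep \cite{ACPS} added $P_{10}$ and $C_7$. Up to complementation, these results leave three graphs on four vertices undecided: $K_4$, the diamond and $C_4$. The case of $K_4$ is the next one after triangle-free graphs, for which Hayward \cite{Hay} gave an algorithm in 1996. To our knowledge the problem has also remained open for perfect graphs and for chordal graphs, although Hertz \cite{Her} characterized the switching classes in which \emph{every} graph is perfect.

In this paper we settle four of these five cases.

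\begin{theorem}\label{main}
Switching to $\G$ is
\begin{enumerate}
\item NP-complete if $\G$ is the class of perfect graphs;
\item NP-complete if $\G$ is the class of $K_4$-free graphs;
\item solvable in polynomial time if $\G$ is the class of chordal graphs;
\item solvable in polynomial time if $\G$ is the class of diamond-free graphs.
\end{enumerate}
\end{theorem}

By Theorem~\ref{known}, no forbidden graph with fewer vertices than $K_4$ gives an NP-complete problem, unless $\mathrm{P}=\mathrm{NP}$.

The two reductions are given in Section~\ref{sect:hard} and the algorithms in Section~\ref{sect:easy}. Like many earlier algorithms for switching classes (see \cite{EHHR,JK,ACPS}), ours begin by guessing how the solution looks around a few vertices. The new point is that after a suitable guess only a clique remains to be switched, and that this clique can be found efficiently. We do not settle the fifth case, that of $C_4$. We show at the end of the paper that the same method finds a $C_4$-free graph in a switching class unless all such graphs in the class have independence number at most six.

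\section{Notation}

Graphs are finite and simple, and $n$ denotes the number of vertices of the input graph. For a graph $G$ on $V$ and $X\subseteq V$ we write $G[X]$ for the subgraph induced by $X$, and $G-X$ for $G[V\setminus X]$. Cliques and independent sets may be empty. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. The \emph{diamond} is $K_4$ minus an edge. A \emph{hole} is an induced cycle of length at least four, and an \emph{antihole} is the complement of a hole. A graph is \emph{chordal} if it has no hole, and \emph{split} if its vertex set can be partitioned into a clique and an independent set.

We write $G^X$ for the graph obtained by switching $G$ at $X$, and we call $X$ and $V\setminus X$ the two \emph{sides}. We have $G^X=G^{V\setminus X}$ and $(G^X)^Y=G^{X\triangle Y}$, and switching commutes with complementation. For every vertex $v$, the switching class of $G$ contains exactly one graph in which $v$ is isolated. We denote it by $G_v$. It is obtained from any member of the class by switching at the neighbourhood of $v$.

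By the strong perfect graph theorem \cite{CRST}, a graph is perfect if and only if it has no odd hole and no odd antihole. This can be tested in polynomial time \cite{CCLSV}, so all the problems in Theorem~\ref{main} belong to NP.

We also use the following standard facts, for which see \cite{Gol}. Chordal graphs can be recognized in polynomial time and are closed under contracting edges. A chordal graph on $n\geq 1$ vertices has at most $n$ maximal cliques, and every minimal set separating two of its non-adjacent vertices is a clique. Split graphs can be recognized, and partitioned into a clique and an independent set, in polynomial time.

\section{Hardness}\label{sect:hard}

\subsection{Perfect graphs}
We first describe a kind of switch that produces perfect graphs. A matching is \emph{induced} if its vertices span no further edges.

\begin{lemma}\label{matching}
Suppose that $G[X]$ and $G-X$ are perfect, and that the edges of $G$ between the two sides form an induced matching $M$. Then $G^X$ is perfect.
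\end{lemma}

\begin{proof}
An odd hole or odd antihole of $G^X$ would have to meet both sides.

Suppose that $C$ is an odd hole of $G^X$. Every vertex of $G^X$ has at most one non-neighbour on the other side, so $C$ has at most three vertices on each side. Hence $C$ has two vertices $x,y$ on one side and three on the other. Each of $x,y$ is adjacent to exactly two of these three, and the one it misses is its partner in $M$. Call the partners $x',y'$, and call the third vertex $z$. Then $xz$, $yz$, $xy'$ and $yx'$ are edges of $C$, so its fifth edge is $x'y'$. This is also an edge of $G$, contradicting the assumption that $M$ is induced.

Now suppose that $C$ is an odd hole in the complement of $G^X$. In this complement the edges between the sides are exactly those of $M$, so $C$ uses two edges of $M$. Since $M$ is induced in $G$, their four ends span a $4$-cycle in the complement of $G^X$. But a hole of length at least five contains no $4$-cycle.
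\end{proof}

\begin{theorem}\label{perfect}
Switching to perfect graphs is NP-complete.
\end{theorem}

\begin{proof}
We reduce from $4$-colourability \cite{GJ}. Note that a graph $\Gamma$ is $4$-colourable if and only if its vertex set can be partitioned into two sets inducing bipartite graphs. Given $\Gamma$, construct $G$ as follows.
\begin{itemize}
\item For each vertex $u$ of $\Gamma$ take a clique $Q_u$ on five vertices. Attach to every $k\in Q_u$ a new vertex $k'$ of degree one.
\item For each edge $uv$ of $\Gamma$ take two new adjacent vertices $p_{uv}$ and $p_{vu}$. Join $p_{uv}$ to all of $Q_u$, and $p_{vu}$ to all of $Q_v$. We call $p_{uv}$ a \emph{port} of $u$.
\item Add a $7$-cycle $Z$ as a separate component.
\end{itemize}

Suppose first that $V(\Gamma)$ is partitioned into sets $V_0,V_1$ inducing bipartite graphs. Let $X$ consist of three consecutive vertices of $Z$ and, for every $u\in V_1$, the clique $Q_u$, its pendant vertices and the ports of $u$. The edges of $G$ between the sides are two edges of $Z$ and the edges $p_{uv}p_{vu}$ with $u\in V_0$, $v\in V_1$. They form an induced matching.

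We claim that each side induces a perfect graph. An odd hole or odd antihole has no vertex of degree one and no two vertices with the same closed neighbourhood. So if it lies within one side, it avoids the pendant vertices, and therefore uses at most one vertex of each $Q_u$. Delete the pendant vertices and all but one vertex of each $Q_u$. What remains of the side belonging to $V_i$ is a subpath of $Z$, together with a graph obtained from $\Gamma[V_i]$ by replacing each edge with a path of length three and attaching some leaves. This is bipartite, which proves the claim. By Lemma~\ref{matching}, $G^X$ is perfect.

Conversely, suppose that $G^X$ is perfect for some $X$. Then $Z$ meets both sides. Fix a vertex $u$ of $\Gamma$. Three vertices of $Q_u$ lie on the same side, say in $X$. Among them there are two, $k$ and $l$, such that $k'$ and $l'$ lie on the same side as each other. If $k',l'\notin X$, take $z\in V(Z)\cap X$. Then
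\[
k,\ l,\ k',\ z,\ l'
\]
is a hole of length five in $G^X$, which is impossible. Hence $k',l'\in X$. Let $t$ be a vertex of $Q_u\setminus\{k,l\}$ or a port of $u$. In $G$ it is adjacent to $k$ and $l$, but not to $k'$ or $l'$. If $t\notin X$, then
\[
t,\ k',\ k,\ l,\ l'
\]
is a hole of length five in $G^X$. So $t\in X$.

We have shown that for every $u$ the clique $Q_u$ and all ports of $u$ lie on one side. This partitions $V(\Gamma)$ into two sets. A cycle of odd length $m$ within one of them would give a hole of length $3m$ within one side of $G$, passing through two ports of $u$ and one vertex of $Q_u$ for each vertex $u$ of the cycle. This hole would survive in $G^X$. So both sets induce bipartite graphs, and $\Gamma$ is $4$-colourable.
\end{proof}

\subsection{$K_4$-free graphs}
Our second reduction uses a graph which cannot be switched at all without creating a $K_4$. Let $J$ be the complement of the $7$-cycle. Its vertex set is $\mathbb Z_7$, and distinct $i,j$ are adjacent unless $i-j=\pm1$. The graph $J$ is $K_4$-free. Every independent set of $J$ lies in some $\{i,i+1\}$, and so misses the triangle $\{i+2,i+4,i+6\}$. Let $F$ be the disjoint union of two copies $J_1,J_2$ of $J$ and a single edge $e$.

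\begin{lemma}\label{rigid}
If $F^X$ is $K_4$-free, then $X=\emptyset$ or $X=V(F)$.
\end{lemma}

\begin{proof}
If a triangle of $F$ lies within one side, then every vertex in the other components of $F$ lies on that side too, since otherwise it forms a $K_4$ with the triangle in $F^X$. If $J_1$ or $J_2$ has such a triangle, then two applications of this observation show that all of $F$ is on one side.

Otherwise neither side meets $J_1$ or $J_2$ in an independent set. So $J_1$ has an edge inside $X$, and $J_2$ has an edge outside $X$. Their ends form a $K_4$ in $F^X$.
\end{proof}

\begin{lemma}\label{transversal}
The following problem is NP-hard. We are given a graph $\Gamma$, a vertex $o$, and a partition of $V(\Gamma)\setminus\{o\}$ into independent sets $U_1,U_2,U_3$. Is there an independent set which avoids $o$ and meets every triangle of $\Gamma$?
\end{lemma}

\begin{proof}
We reduce from $3$-SAT with three distinct variables in every clause \cite{GJ}. For each variable $x$ take a $6$-cycle whose vertices lie in $U_1,U_2,U_3,U_1,U_2,U_3$ in this order, and label them alternately by $x$ and $\neg x$. Each label then occurs once in each $U_i$. Join $o$ to all vertices of these cycles. For each clause take a triangle with one vertex in each $U_i$, its vertices standing for the three literals of the clause. Join the vertex standing for $\ell$ to one cycle vertex which is labelled $\neg\ell$ and lies in a different $U_i$. The only triangles of the resulting graph are the clause triangles and those formed by $o$ and an edge of a $6$-cycle.

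Given a satisfying assignment, take all cycle vertices with a true label, and in each clause triangle one vertex standing for a true literal. This set is as required. Conversely, a set as required meets every edge of every $6$-cycle and is independent. So in each $6$-cycle it contains exactly the vertices with one of the two labels, and we declare that label true. The set also contains a vertex of each clause triangle. If this vertex stands for $\ell$, then its neighbour labelled $\neg\ell$ is not in the set, so $\ell$ is true.
\end{proof}

\begin{theorem}\label{K4}
Switching to $K_4$-free graphs is NP-complete.
\end{theorem}

\begin{proof}
Let $\Gamma,o,U_1,U_2,U_3$ be as in Lemma~\ref{transversal}. Let $W$ consist of the vertices numbered $0$ in $J_1$ and $J_2$. For $i=1,2,3$ let $F_i$ consist of the four vertices numbered $2i-1$ or $2i$. These are independent sets of $F$. Obtain $G$ from the disjoint union of $F$ and $\Gamma$ by adding all edges between $W$ and $V(\Gamma)$, and all edges between $F_i$ and $U_i$ for $i=1,2,3$.

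Suppose that $G^X$ is $K_4$-free. By Lemma~\ref{rigid} we may assume that $X\subseteq V(\Gamma)$. Then $o\notin X$, as otherwise $o$ forms a $K_4$ in $G^X$ with the triangle $\{1,3,5\}$ of $J_1$. The set $X$ is independent, as an edge inside $X$ would form a $K_4$ with $e$. Finally, $X$ meets every triangle of $\Gamma$, as a triangle of $\Gamma-X$ would form a $K_4$ with a vertex of $W$.

Conversely, let $X\subseteq V(\Gamma)$ have these three properties, and suppose that $Q$ is a clique of size four in $G^X$. The set $X\cup W$ is independent in $G^X$, so $Q$ contains a triangle $T$ of $G-(X\cup W)$. In the latter graph every vertex of $\Gamma$ has an independent neighbourhood in $F$, and every vertex of $F$ has an independent neighbourhood in $\Gamma$. So $T$ cannot meet both $F$ and $\Gamma$. As $\Gamma-X$ has no triangle, $T$ lies in $F-W$, and hence it has one vertex in each of $F_1,F_2,F_3$.

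Consider the fourth vertex of $Q$. It is not in $F$, because $F$ is $K_4$-free. It is not in $\Gamma-X$, because such a vertex has neighbours in at most one $F_i$. So it lies in $X\cap U_i$ for some $i$. But then it has no neighbour in $F_i$ in the graph $G^X$, a contradiction.
\end{proof}

\section{Algorithms}\label{sect:easy}

\subsection{Isolating a vertex}
For some classes it is enough to inspect the single graph $G_v$. Comparability graphs, although they are perfect, are an example. We record this as a direct consequence of the cut operation on posets of Pach, Pinsker, Pongr\'acz and Szab\'o \cite{PPPS}. A related reduction for circular permutation graphs is due to Rotem and Urrutia \cite{RU}.

\begin{proposition}\label{comp}
Let $v$ be any vertex of $G$. Then $G$ can be switched to a comparability graph if and only if $G_v$ is a comparability graph.
\end{proposition}

\begin{proof}
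Let $A$ be a downset of a poset. The \emph{cut} at $A$ keeps the order within $A$ and within its complement. For $a\in A$ and $b\notin A$ it puts $b<a$ if they were incomparable, and makes them incomparable otherwise. By \cite[Proposition~3.2]{PPPS} the result is a poset. Its comparability graph is the old one switched at $A$.

Suppose that the switching class of $G$ contains the comparability graph of a poset. The cut at $\{x\mid x\leq v\}$ makes $v$ maximal, and repeating this in the new poset makes $v$ the greatest element. So the class contains a comparability graph in which $v$ is adjacent to all other vertices. Deleting the edges at $v$ gives $G_v$, which is therefore a comparability graph. The converse is trivial.
\end{proof}

\subsection{Switching a clique}
For chordal graphs we shall have to switch $G_v$ once more, at a clique. There may be exponentially many cliques, but they lie in few maximal ones.

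\begin{lemma}\label{few}
If $X$ is a clique of $G$ and $G^X$ is $C_4$-free, then $G$ has at most $n^3$ maximal cliques.
\end{lemma}

\begin{proof}
We may assume that $X\neq V(G)$. The graph $G-X=G^X-X$ is $C_4$-free, and a $C_4$-free graph on at most $n$ vertices has at most $n^2$ maximal cliques \cite{Far}. Every maximal clique of $G$ is a maximal clique of $G[X\cup C]$ for some maximal clique $C$ of $G-X$. So it suffices to show that $G[X\cup C]$ is chordal. A hole in this graph would have two vertices in $X$ and two in $C$, with a perfect matching between the two pairs. Switching at $X$ replaces this matching by the other one, which gives an induced $C_4$ in $G^X$.
\end{proof}

\begin{proposition}\label{clique}
Let $\G$ be the class of $C_4$-free graphs or the class of chordal graphs. Given a graph $G$, one can in polynomial time find a clique $X$ with $G^X\in\G$, or decide that there is none.
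\end{proposition}

\begin{proof}
The maximal cliques of $G$ can be listed with polynomial delay \cite{TIAS}. If more than $n^3$ appear, there is no solution by Lemma~\ref{few}. Otherwise we treat each maximal clique $M$ separately and look for $X\subseteq M$. Put $R=V(G)\setminus M$. We may assume that $R\neq\emptyset$ and $G[R]\in\G$.

Write $M_1=X$ and $M_0=M\setminus X$. In $G^X$ these are two cliques with no edges between them. We introduce a Boolean variable for each $x\in M$, recording whether $x\in X$. Its value determines the neighbours of $x$ in $R$. We show that $G^X\in\G$ is equivalent to polynomially many conditions, each involving at most two variables. The problem then becomes an instance of $2$-SAT.

Let $\G$ be the class of $C_4$-free graphs. Any three vertices of a $4$-cycle span exactly two edges, whereas three vertices of $M$ span one or three edges of $G^X$. So an induced $C_4$ has at most two vertices in $M$. Hence $G^X$ is $C_4$-free if and only if $G^X[R\cup\{x,y\}]$ is $C_4$-free for all $x,y\in M$, not necessarily distinct.

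Now let $\G$ be the class of chordal graphs. We claim that $G^X$ is chordal if and only if, for some maximal clique $C$ of $G[R]$, the following hold:
\begin{enumerate}
\item $G^X[R\cup\{x,y\}]$ is chordal for all $x,y\in M$;
\item for all $x\in M_0$ and $y\in M_1$, no component of $G[R\setminus C]$ contains both a neighbour of $x$ and a neighbour of $y$ in $G^X$.
\end{enumerate}
There are at most $n$ choices of $C$, and for each of them the conditions have the required form.

Suppose that $G^X$ is chordal. Then (1) holds, and (2) is vacuous if $M_0$ or $M_1$ is empty. Otherwise contract each of $M_0,M_1$ to a vertex. This gives two non-adjacent vertices of a chordal graph, and a minimal set separating them is a clique contained in $R$. Any maximal clique $C$ of $G[R]$ containing it satisfies (2).

Conversely, assume (1) and (2), and suppose that $G^X$ has a hole. A hole has at most two vertices in any clique, so by (1) it meets both $M_0$ and $M_1$. Deleting a clique from a hole leaves a connected graph. Hence $G^X-C$ contains a path from $M_0$ to $M_1$. The interior of a shortest such path is non-empty and lies in $R\setminus C$, which contradicts (2).
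\end{proof}

\begin{theorem}\label{chordal}
Switching to chordal graphs is solvable in polynomial time.
\end{theorem}

\begin{proof}
Suppose that the switching class of $G$ contains a chordal graph $H$. Every chordal graph has a vertex whose neighbourhood is a clique \cite{Gol}. Let $v$ be such a vertex of $H$, and let $X$ be its neighbourhood. Then $G_v=H^X$. So $X$ is a clique of $G_v$ and $(G_v)^X=H$. It therefore suffices to apply Proposition~\ref{clique} to $G_v$ for every vertex $v$.
\end{proof}

\subsection{Diamond-free graphs}
Here we normalize at a triangle instead of a vertex. Let $T$ be a set of three vertices which forms a triangle in some member of the switching class of $G$. Switching a vertex outside $T$ changes its number of neighbours in $T$ from $j$ to $3-j$. So the class contains exactly one graph $G_T$ in which $T$ is a triangle and every other vertex has at most one neighbour in $T$. This graph is easily computed from $G$ and $T$.

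\begin{theorem}\label{diamond}
Switching to diamond-free graphs is solvable in polynomial time.
\end{theorem}

\begin{proof}
We first test whether $G$ can be switched to a triangle-free graph, using Theorem~\ref{known}, and accept if it can. Otherwise we accept if and only if one of the following polynomially many members of the switching class is diamond-free.
\begin{enumerate}
\item For each vertex $v$, the member in which $v$ is adjacent to all other vertices.
\item For each $T$ and all distinct $u,v\notin T$, let $S$ be the set of common neighbours of $u$ and $v$ in $G_T-T$. If $G_T[S]$ is split, compute one partition of $S$ into a clique $Q$ and an independent set. Take the graphs $(G_T)^Y$ for all $Y$ with $|Y\triangle Q|\leq4$.
\item For each $T$ such that the non-edges of $G_T-T$ are pairwise disjoint, let $Y$ consist of one arbitrarily chosen end of each of them. Take $(G_T)^Y$.
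\end{enumerate}

To see that this is correct, let $H$ be a diamond-free member of the class which contains a triangle $T$. Let $K\supseteq T$ be a maximal clique of $H$, and put $L=V(H)\setminus K$ and $X=K\setminus T$. Every vertex of $L$ has a non-neighbour in $K$. As $H$ is diamond-free, it therefore has at most one neighbour in $K$. It follows that $G_T=H^X$.

Suppose first that $L$ contains non-adjacent vertices $u,v$, and let $S$ be as in (2). In $G_T$ each of $u,v$ has at most one non-neighbour in $X$, so $|X\setminus S|\leq2$. The vertices of $S\setminus X$ lie in $L$ and are common neighbours of $u$ and $v$ in $H$. They are therefore pairwise non-adjacent, both in $H$ and in $G_T$. Since $X\cap S$ is a clique, $G_T[S]$ is split. A clique meets an independent set in at most one vertex, so $|Q\setminus X|\leq1$ and $|(X\cap S)\setminus Q|\leq1$. Thus $|X\triangle Q|\leq4$, and $H=(G_T)^X$ is listed in (2).

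It remains to consider the case that $L$ is a clique. If some $x\in K$ has two neighbours in $L$, then $x$ is adjacent to all of $L$, because $H$ is diamond-free. In this case $H$ is listed in (1). Otherwise the edges of $H$ between $K$ and $L$ form a matching. The non-edges of $G_T-T$ are then exactly the edges of this matching that meet $X$. They are pairwise disjoint, and in $G_T$ their ends have no neighbours in $T$. Let $Y$ be the set chosen in (3). In $(G_T)^Y$ both $T\cup Y$ and its complement are cliques. The edges between these cliques are the non-edges of $G_T-T$ and the edges of $H$ between $T$ and $L$, so they form a matching. No edge of this matching lies in a triangle, whereas every edge of a diamond does. Hence $(G_T)^Y$ is diamond-free.
\end{proof}

Theorems~\ref{perfect}, \ref{K4}, \ref{chordal} and \ref{diamond} together prove Theorem~\ref{main}.

\begin{corollary}
Let $H$ be a graph on at most four vertices, other than $C_4$ and its complement. Switching to $H$-free graphs is NP-complete if $H$ is $K_4$ or its complement, and is solvable in polynomial time otherwise.
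\end{corollary}

\begin{proof}
Switching commutes with complementation. Up to complementation, the graphs on four vertices are $P_4$, the claw, the paw, the diamond, $C_4$ and $K_4$. Now apply Theorems~\ref{known}, \ref{K4} and~\ref{diamond}.
\end{proof}

\subsection{The $4$-cycle}
For the remaining graph we have the following partial result.

\begin{proposition}\label{C4}
There is a polynomial algorithm which finds a $C_4$-free graph in the switching class of $G$, provided that the class contains a $C_4$-free graph $H$ with an induced $K_{1,4}$ or with an independent set of size seven.
\end{proposition}

\begin{proof}
Suppose that $H$ has an induced star with centre $u$ and a set $I$ of four leaves. By trying all possibilities we may assume that $u$ and $I$ are known. Switch $G$ so that they induce this star. Then switch each other vertex $w$, if necessary, according to the following rule. If one of the two choices makes $w$ non-adjacent to $u$ and adjacent to at most one leaf, take that choice. If not, make $w$ adjacent to $u$. Call the resulting graph $G'$, and write $H=(G')^X$ with $X$ disjoint from $I\cup\{u\}$.

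Since $H$ is $C_4$-free, a vertex outside the star which is not adjacent to $u$ in $H$ has at most one neighbour in $I$. Such a vertex is not in $X$. So every vertex of $X$ is adjacent to $u$ in $H$, and by the rule it has at least three neighbours in $I$ in $H$. Any two vertices of $X$ thus have two non-adjacent common neighbours, and so they are adjacent. Hence $X$ is a clique, and Proposition~\ref{clique} applied to $G'$ finds a solution.

Now suppose that $H$ is $K_{1,4}$-free and has an independent set $I$ of size seven. Then $H$ is the unique member of the class in which $I$ is independent and every other vertex has at most three neighbours in $I$. So $H$ is found by trying all sets of seven vertices.
\end{proof}

\begin{problem}
Is switching to $C_4$-free graphs solvable in polynomial time? By Proposition~\ref{C4} it suffices to treat switching classes in which every $C_4$-free member is $K_{1,4}$-free and has independence number at most six.
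\end{problem}

\end{document}
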